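\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\auc}{\overline{\delta}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}

\newtheorem*{TA}{Theorem~\ref{th:almost}}
\newtheorem*{TB}{Theorem~\ref{th:isomorphic}}
\newtheorem*{TC}{Theorem~\ref{th:example}}

\theoremstyle{definition}
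\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Embeddings of subspaces of $L_1$ into $\ell_1$]{Asymptotic convexity and embeddings of subspaces of $L_1$ into $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that an infinite-dimensional subspace of $L_1$ embeds almost isometrically into $\ell_1$ exactly when its modulus of asymptotic uniform convexity equals $t$. In particular, the approximation property can be removed from a theorem of Godefroy, Kalton and Li. For subspaces whose unit ball is closed in measure, we characterize isomorphic embeddability into $\ell_1$ by $\ell_1$ tree estimates, which gives the case $p=1$ of theorems of Johnson and of Odell and Schlumprecht. This characterization fails for general subspaces: for each $\eps>0$ we construct a subspace of $L_1$ with modulus at least $(1-\eps)t$ that embeds into no separable dual space.
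\end{abstract}

\subjclass[2020]{Primary 46B03, 46B04; Secondary 46B06, 46B22, 46E30}

\keywords{asymptotic uniform convexity, convergence in measure, embedding, $L$-embedded space, nicely placed subspace, tree estimates}

\maketitle


\section{Introduction}

This paper deals with the problem of recognizing, among the subspaces of $L_1=L_1[0,1]$, those that embed into $\ell_1$, either isomorphically or almost isometrically. We begin with the notions involved. A Banach space $X$ embeds \emph{almost isometrically} into another one if it is $(1+\eps)$-isomorphic to a subspace of it for every $\eps>0$. We write $\cof(X)$ for the family of closed subspaces of finite codimension in $X$. When $X$ is infinite-dimensional, its \emph{modulus of asymptotic uniform convexity} is
$$
\auc_X(t)=\inf_{\norm{x}=1}\ \sup_{Y\in\cof(X)}\ \inf_{y\in Y,\ \norm{y}=1}\norm{x+ty}-1,\qquad t>0;
$$
see \cite{JLPS}. One always has $\auc_X(t)\leq t$, with equality for $\ell_1$.

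For $1<p<\infty$, $p\neq 2$, the subspaces of $L_p$ that embed into $\ell_p$ have long been understood. Johnson and Odell \cite{JO} proved that for $p>2$ they are those that do not contain $\ell_2$. Johnson \cite{J} proved that for $p<2$ they are those in which all normalized weakly null sequences have subsequences equivalent to the basis of $\ell_p$, with a common constant. The almost isometric problem was solved by Kalton and Werner \cite{KalW}, the criterion being that the unit ball is compact in $L_1$. Later, Odell and Schlumprecht \cite{OS} replaced sequences with trees and characterized the separable reflexive spaces that embed into $\ell_p$-sums of finite-dimensional spaces.

Their condition can be expressed as a game, and in that form it makes sense for $p=1$. A \emph{strategy} on $X$ assigns a subspace $Y(x_1,\ldots,x_k)\in\cof(X)$ to every finite sequence in $X$, including the empty one. A sequence $x_1,\ldots,x_n$ \emph{follows} the strategy if $x_{k+1}\in Y(x_1,\ldots,x_k)$ for $0\leq k<n$. We say that $X$ \emph{satisfies $\ell_1$ tree estimates} if there are $c>0$ and a strategy such that
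\begin{equation}
\label{eq:tree}
\norm{x_1+\ldots+x_n}\geq c\,(\norm{x_1}+\ldots+\norm{x_n})
\end{equation}
for all sequences that follow it. This is an isomorphic invariant, and all subspaces of $\ell_1$ have it. The endpoint case of the theorems above can thus be formulated as follows.

\begin{question}
\label{q:main}
Let $X$ be a subspace of $L_1$. Does $\auc_X(t)=t$ force $X$ to embed almost isometrically into $\ell_1$? Do $\ell_1$ tree estimates force it to embed isomorphically?
\end{question}

Conditions on sequences are known to be insufficient. Johnson and Lindenstrauss \cite{JL} found subspaces of $L_1$ with the Schur and Radon--Nikod\'ym properties that do not embed into $\ell_1$. Bourgain and Rosenthal \cite{BR} found one that has the strong Schur property and fails the Radon--Nikod\'ym property. A variant of the latter space due to Kadets and Werner \cite{KadW} was recently shown to be asymptotically midpoint uniformly convex \cite{Bau}, but it has no equivalent asymptotically uniformly convex norm; its moduli are computed in \cite{OAI}.

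The main positive result is due to Godefroy, Kalton and Li \cite{GKL}. They proved that a subspace of $L_1$ \emph{with the approximation property} is $(1+\eps)$-isomorphic to a \emph{weak$^*$-closed} subspace of $\ell_1$ for every $\eps>0$ if and only if its unit ball is compact and locally convex for convergence in measure. Our first theorem needs neither restriction, and answers the first half of Question~\ref{q:main} affirmatively.

\begin{theorem}
\label{th:almost}
For an infinite-dimensional subspace $X$ of $L_1$, the following assertions are equivalent:
\begin{enumerate}[leftmargin=1cm, label={\upshape{(\roman*)}}]
\item $X$ embeds almost isometrically into $\ell_1$,
\item $\auc_X(t)=t$ for all $t>0$,
\item every weakly null net in $B_X$ converges to $0$ in measure.
\end{enumerate}
\end{theorem}

A separable space is isometric to a subspace of $L_1$ precisely when it is finitely representable in $\ell_1$. So the infinite-dimensional separable spaces that embed almost isometrically into $\ell_1$ are described by one local condition and one asymptotic condition. We also recover the equivalence of \cite{GKL} without the approximation property; see Corollary~\ref{cr:weakstar}.

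For the second half of the question, the position of $X$ in $L_1$ matters. A subspace of $L_1$ is \emph{nicely placed} if its unit ball is closed in measure. The corresponding property holds for all subspaces of $L_p$ when $1<p<\infty$. When it is assumed for $p=1$, the answer is again affirmative.

\begin{theorem}
\label{th:isomorphic}
For an infinite-dimensional nicely placed subspace $X$ of $L_1$, the following assertions are equivalent:
\begin{enumerate}[leftmargin=1cm, label={\upshape{(\roman*)}}]
\item $X$ is isomorphic to a subspace of $\ell_1$,
\item for some equivalent norm and some $c>0$, $\auc_X(t)\geq ct$ for all $t>0$,
\item $X$ satisfies $\ell_1$ tree estimates.
\end{enumerate}
\end{theorem}

The same proof gives the theorem of Odell and Schlumprecht for $p=1$, with $L$-embedded spaces in the role of reflexive ones (Corollary~\ref{cr:OS}). For arbitrary subspaces of $L_1$, however, the answer is negative, even when the modulus is as close as we wish to that of $\ell_1$.

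\begin{theorem}
\label{th:example}
For every $\eps\in(0,1)$ there is a subspace $X$ of $L_1$ such that $\auc_X(t)\geq(1-\eps)t$ for all $t>0$ and $X$ does not embed isomorphically into any separable dual space.
\end{theorem}

This space satisfies $\ell_1$ tree estimates (Fact~\ref{fact:auc_tree}) and has the Schur and Radon--Nikod\'ym properties (Remark~\ref{rm:three_space}).

Both positive results are obtained by writing the inclusion of $X$ into $L_1$ as a pointwise absolutely convergent series of finite-rank operators. These operators are allowed to take values outside $X$, which is why no approximation property of $X$ is required. They are produced by separation arguments.

\subsection{Preliminaries}

Scalars are real, operators are bounded and linear, and subspaces are closed. The closed unit ball of $X$ is $B_X$. Every separable $L_1(\mu)$ is isometric to a subspace of $L_1$, so we may change the measure space when constructing examples. On a probability space we put
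$$
\rho(f)=\int\min\set{\abs{f},1}.
$$
Then $\rho(f-g)$ is a complete metric for convergence in measure on the space $L_0$ of measurable functions, and $\rho(af)\leq\max\set{1,\abs{a}}\rho(f)$ for $a\in\RR$.

A Banach space $X$ is \emph{$L$-embedded} if there is a projection $P$ from $X^{**}$ onto $X$ such that $\norm{\xi}=\norm{P\xi}+\norm{\xi-P\xi}$ for all $\xi\in X^{**}$. By the Bukhvalov--Lozanovskii theorem, a subspace of $L_1$ is $L$-embedded if and only if it is nicely placed \cite[IV.3.5]{HWW}.

The next three facts are elementary.

\begin{fact}
\label{fact:disjoint}
Let $\mu$ be a probability, $C\subset L_1(\mu)$ a compact set and $\eps>0$. There is $\eta>0$ such that $\norm{f+g}\geq\norm{f}+\norm{g}-\eps$ whenever $f\in C$, $g\in L_1(\mu)$ and $\rho(g)\leq\eta$.
\end{fact}

Indeed, $\abs{f+g}\geq\abs{f}+\abs{g}-2\min\set{\abs{f},\abs{g}}$, and for every $R\geq1$ the integral of this minimum is at most $\int(\abs{f}-R)^++R\rho(g)$.

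\begin{fact}
\label{fact:modulus}
If an infinite-dimensional space $X$ embeds almost isometrically into an $\ell_1$-sum of finite-dimensional spaces, then $\auc_X(t)=t$ for all $t>0$.
\end{fact}

Here one takes for $Y$ the set of vectors whose images vanish on a long initial segment of the coordinates.

\begin{fact}
\label{fact:auc_tree}
If $c>0$ and $\auc_X(t)\geq ct$ for all $t>0$, then $X$ satisfies $\ell_1$ tree estimates.
\end{fact}

To see this, assume that $c\leq\frac12$. Given $x\in X$ and $\eps>0$, there is $Y\in\cof(X)$ with $\norm{x+y}\geq(1-\eps)\norm{x}+c\norm{y}$ for all $y\in Y$: the inequality is automatic if $\norm{y}\geq4\norm{x}$, and a finite net of values $t\in(0,4]$ takes care of the rest. Apply this at step $k$ to $x=x_1+\ldots+x_k$ and $\eps_k$, where $\prod_k(1-\eps_k)\geq\frac12$, to obtain \eqref{eq:tree} with constant $c/2$.


\section{Subspaces of \texorpdfstring{$L_1$}{L1} with the asymptotic geometry of \texorpdfstring{$\ell_1$}{l1}}

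\subsection{The almost isometric characterization}

Given a Banach space $Y$, let us call an operator $S\colon Y^*\to L_1$ \emph{elementary} if it has the form $S\xi=\sum_{i=1}^m\xi(y_i)s_i$, with $y_i\in Y$ and $s_i$ simple functions. Its range is then contained in an isometric copy of some $\ell_1^n$. Theorem~\ref{th:almost} will come from iterating the following lemma. Improving finite-rank approximations by convexity is a familiar device, used for instance in \cite{GKL}; here the approximations are supplied by local reflexivity.

\begin{lemma}
\label{lm:split}
Let $Y$ be a Banach space, let $K$ be $B_{Y^*}$ with the weak$^*$ topology, and let $j\colon Y^*\to L_1$ be an operator that is continuous as a map from $K$ to $L_0$. For every finite set $A\subset K$ and every $\eps>0$ there is an elementary operator $S$ such that $\norm{j\xi-S\xi}\leq\eps$ for $\xi\in A$ and
$$
\norm{S\xi}+\norm{j\xi-S\xi}\leq\norm{j\xi}+\eps\qquad\text{for all }\xi\in K.
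$$
\end{lemma}

\begin{proof}
We may assume that $\norm{j}\leq1$. Let $\mathcal S$ be the convex set of elementary operators of norm at most $1$. Since $L_1$ is separable and its closed balls are closed in measure, $j\colon K\to L_1$ is Borel for the norm topology. It is therefore Bochner integrable for every Radon probability on $K$.

\begin{claim}
\label{cl:density}
For every Radon probability $\pi$ on $K$,
$$
\inf_{S\in\mathcal S}\int_K\norm{j\xi-S\xi}\,d\pi(\xi)=0.
$$
\end{claim}

Assume this for the moment. For $S\in\mathcal S$ and $\xi\in K$ put
$$
\Phi_S(\xi)=\big(\norm{S\xi}+\norm{j\xi-S\xi}-\norm{j\xi}\big)+\sum_{\alpha\in A}\norm{j\alpha-S\alpha}.
$$
The term in parentheses lies between $0$ and $2\norm{j\xi-S\xi}$, so it suffices to find $S$ with $\Phi_S<\eps$ on $K$. The expression $\norm{f-g}-\norm{f}$ is $1$-Lipschitz in $g\in L_1$, and by dominated convergence it is continuous in $f\in L_1$ for convergence in measure. Hence $\Phi_S\in C(K)$. Moreover $\Phi_S(\xi)$ is convex in $S$, so
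$$
\set{\varphi\in C(K):\varphi\geq\Phi_S\text{ for some }S\in\mathcal S}
$$
is a convex set. If it missed the open convex set $\set{\varphi:\max\varphi<\eps}$, the Hahn--Banach theorem would give a Radon probability $\pi$ with $\int\Phi_S\,d\pi\geq\eps$ for all $S\in\mathcal S$. This contradicts Claim~\ref{cl:density}, applied to the normalization of $\pi+\sum_{\alpha\in A}\delta_\alpha$.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:density}]
We first check that $jb=\int j\,d\pi$, where $b\in K$ is the barycenter of $\pi$. Given $\eta>0$, choose a neighborhood $U$ of $b$ in $K$, determined by finitely many elements of $Y$, on which $\rho(j\xi-jb)<\eta$. Let $\overline\xi_n$ be the average of the first $n$ terms of a sequence of independent samples from $\pi$. By the scalar and vector-valued laws of large numbers, almost surely $\overline\xi_n\in U$ for large $n$ and $j\overline\xi_n\to\int j\,d\pi$ in norm. Thus $\rho(\int j\,d\pi-jb)\leq\eta$, and the equality follows. Applying it to the normalized restrictions of $\pi$, we get
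\begin{equation}
\label{eq:barycenter}
j\Big(\int_B\xi\,d\pi(\xi)\Big)=\int_B j\xi\,d\pi(\xi)
\end{equation}
for all Borel sets $B\subset K$, the first integral being a weak$^*$ integral.

Let $R$ be the conditional expectation onto a finite dyadic algebra, $F$ its range, and $\mathcal S_F$ the set of operators in $\mathcal S$ with values in $F$. By dominated convergence, it is enough to show that $Rj$ belongs to the closure of $\mathcal S_F$ in $L_1(\pi;F)$. If it does not, some $g\in L_\infty(\pi;F^*)$ separates them strictly, and by uniform approximation we can take $g=\sum_i g_i\mathbf 1_{B_i}$ to be simple. With $\xi_i=\int_{B_i}\xi\,d\pi(\xi)$, formula \eqref{eq:barycenter} turns the separation into
$$
\sum_i g_i(Rj\xi_i)>\sup_{S\in\mathcal S_F}\sum_i g_i(S\xi_i).
$$
Now $\mathcal S_F$ consists of the adjoints of the operators in the unit ball of $\mathcal L(F^*,Y)$. By the principle of local reflexivity in the form of \cite{Dean}, the bidual of this space is isometrically $\mathcal L(F^*,Y^{**})$, whose unit ball contains $(Rj)^*$. So the inequality contradicts Goldstine's theorem.
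\end{proof}

\begin{proposition}
\label{pr:series}
Let $j\colon Y^*\to L_1$ be as in Lemma \ref{lm:split}, let $X$ be a separable subspace of $Y^*$ and let $\eps>0$. There is a weak$^*$-continuous operator $T\colon Y^*\to\ell_1=c_0^*$ such that
$$
\norm{jx}\leq\norm{Tx}\leq\norm{jx}+\eps\norm{x}\qquad\text{for all }x\in X.
$$
\end{proposition}

\begin{proof}
Let $(x_n)$ be dense in $B_X$ and put $j_0=j$. Given $j_{k-1}$, apply Lemma~\ref{lm:split} with $A=\set{x_1,\ldots,x_k}$ and $2^{-k}\eps$ to obtain $S_k$. The operator $j_k=j_{k-1}-S_k$ satisfies the hypothesis of the lemma again. Adding up the resulting inequalities gives
$$
\sum_{i=1}^k\norm{S_i\xi}+\norm{j_k\xi}\leq\norm{j\xi}+\eps\norm{\xi},\qquad\xi\in Y^*.
$$
The operators $j_k$ are thus uniformly bounded, and they tend to $0$ at every $x_n$. Hence $jx=\sum_kS_kx$ for $x\in X$. Regard $S_k$ as an operator into some $\ell_1^{n_k}$ and set $T\xi=(S_k\xi)_k$. This operator satisfies both inequalities, and it is weak$^*$-continuous because all of its coordinates belong to $Y$.
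\end{proof}

We can now prove our first theorem, whose statement we repeat.

\begin{TA}
For an infinite-dimensional subspace $X$ of $L_1$, the following assertions are equivalent:
\begin{enumerate}[leftmargin=1cm, label={\upshape{(\roman*)}}]
\item $X$ embeds almost isometrically into $\ell_1$,
\item $\auc_X(t)=t$ for all $t>0$,
\item every weakly null net in $B_X$ converges to $0$ in measure.
\end{enumerate}
\end{TA}

\begin{proof}
(i)$\Rightarrow$(ii): This is Fact~\ref{fact:modulus}.

(ii)$\Rightarrow$(iii): Let $(y_\alpha)$ be a weakly null net in $B_X$. Given a unit vector $x\in X$ and $\eps>0$, there is $Y\in\cof(X)$ such that $\norm{x\pm y}\geq2-\eps$ for all unit vectors $y\in Y$. The identity
$$
\abs{x+y}+\abs{x-y}=2\abs{x}+2\abs{y}-2\min\set{\abs{x},\abs{y}}
$$
shows that $\int\min\set{\abs{x},\abs{y}}\leq\eps$ for these $y$, and hence for all $y\in B_Y$. Since $\dist(y_\alpha,B_Y)\to0$ and $\eps$ is arbitrary, $\int\min\set{\abs{x},\abs{y_\alpha}}\to0$. It follows that $\int\min\set{w,\abs{y_\alpha}}\to0$ for $w=\sum_n2^{-n}\abs{x_n}$, where $(x_n)$ is dense in the unit sphere of $X$. Each element of $X$ vanishes almost everywhere on $\set{w=0}$, so $y_\alpha\to0$ in measure.

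(iii)$\Rightarrow$(i): Applied to half-differences, (iii) says that the inclusion $B_X\to L_0$ is uniformly continuous for the weak uniformity. By Goldstine's theorem and the completeness of $L_0$, it extends to a weak$^*$-continuous map $B_{X^{**}}\to L_0$. The extension is affine and odd by density, and takes values in $B_{L_1}$ by Fatou's lemma. So it is the restriction of an operator $j\colon X^{**}\to L_1$ of norm $1$ with $jx=x$ for $x\in X$. Apply Proposition~\ref{pr:series} with $Y=X^*$.
\end{proof}

The weak$^*$-closed case is a consequence. As in \cite{GKL}, $B_X$ is called \emph{locally convex in measure} if each of its points has a base of convex relative neighborhoods for that topology.

\begin{corollary}
\label{cr:weakstar}
For a subspace $X$ of $L_1$, the following assertions are equivalent:
\begin{enumerate}[leftmargin=1cm, label={\upshape{(\roman*)}}]
\item for every $\eps>0$, $X$ is $(1+\eps)$-isomorphic to a weak$^*$-closed subspace of $\ell_1$,
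\item $B_X$ is compact and locally convex in measure.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $X$ is infinite-dimensional. We first show that either condition makes $X$ nicely placed and implies the conditions of Theorem~\ref{th:almost}.

Assume (ii), and let a weakly null net in $B_X$ converge in measure to $f\in B_X$. The point $f$ has a base of relative neighborhoods that are convex and closed in measure. These are norm closed, hence weakly closed, so they all contain $0$. Thus $f=0$, and compactness yields condition (iii) of the theorem. Clearly $X$ is nicely placed.

Assume (i), and let $x_n\in B_X$ converge in measure to $f$. Take $T\colon X\to\ell_1$ with weak$^*$-closed range and $\norm{x}\leq\norm{Tx}\leq(1+\eps)\norm{x}$. Passing to a subsequence, $Tx_n$ converges weak$^*$ to some $Tx$, and the limits $r=\lim\norm{x_n-f}\leq2$ and $r'=\lim\norm{Tx_n-Tx}$ exist. By Fact~\ref{fact:disjoint} and its analogue for coordinatewise convergence in $\ell_1$,
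$$
2r'=\lim_m\lim_n\norm{Tx_n-Tx_m}\leq(1+\eps)\lim_m\lim_n\norm{x_n-x_m}=2(1+\eps)r
$$
and $r+\norm{f-x}=\lim\norm{x_n-x}\leq r'$. So $\dist(f,X)\leq2\eps$ for every $\eps$, and $f\in B_X$.

In both cases, therefore, the operator $j$ in the proof of Theorem~\ref{th:almost} is a norm one projection from $X^{**}$ onto $X$. Its kernel is weak$^*$-closed by the Krein--\v Smulian theorem. Hence $X$ is isometrically the dual of $Y=(\ker j)_\perp\subset X^*$, and $j$ is the restriction map $X^{**}\to Y^*$. The surjection $j\colon B_{X^{**}}\to B_X$ has compact domain and is continuous both for $\sigma(X,Y)$ and for convergence in measure. Both topologies on $B_X$ are then equal to the quotient topology. This gives (ii). It also allows us to apply Proposition~\ref{pr:series} to the inclusion of $X=Y^*$ into $L_1$. A weak$^*$-continuous isomorphic embedding has weak$^*$-closed range, so we get (i).
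\end{proof}

\subsection{The isomorphic characterization}

Theorem~\ref{th:isomorphic} is a special case of a decomposition result in which $L_1$ plays no role.

\begin{theorem}
\label{th:decomposition}
Let $X$ be a separable $L$-embedded space that satisfies $\ell_1$ tree estimates, and let $V$ be a Banach space with the bounded approximation property. For every operator $u\colon X\to V$ there are finite-rank operators $S_k\colon X\to V$ and a constant $C$ such that
$$
ux=\sum_{k=1}^\infty S_kx\quad\text{and}\quad\sum_{k=1}^\infty\norm{S_kx}\leq C\norm{x}\qquad\text{for all }x\in X.
$$
\end{theorem}

We postpone its proof to Section~\ref{s:decomposition} and draw the consequences first.

\begin{TB}
For an infinite-dimensional nicely placed subspace $X$ of $L_1$, the following assertions are equivalent:
\begin{enumerate}[leftmargin=1cm, label={\upshape{(\roman*)}}]
\item $X$ is isomorphic to a subspace of $\ell_1$,
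\item for some equivalent norm and some $c>0$, $\auc_X(t)\geq ct$ for all $t>0$,
\item $X$ satisfies $\ell_1$ tree estimates.
\end{enumerate}
\end{TB}

\begin{proof}
Facts~\ref{fact:modulus} and~\ref{fact:auc_tree} give (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Assume (iii). As $X$ is $L$-embedded, Theorem~\ref{th:decomposition} applies to its inclusion into $L_1$. The map $x\mapsto(S_kx)_k$ embeds $X$ isomorphically into an $\ell_1$-sum of finite-dimensional subspaces of $L_1$, and each of these is $2$-isomorphic to a subspace of $\ell_1$.
\end{proof}

\begin{corollary}
\label{cr:OS}
A separable $L$-embedded space $X$ embeds isomorphically into an $\ell_1$-sum of finite-dimensional spaces if and only if it satisfies $\ell_1$ tree estimates. If in addition $X$ has the bounded approximation property, the embedding can be chosen with complemented range.
\end{corollary}

\begin{proof}
Necessity follows from Facts~\ref{fact:modulus} and~\ref{fact:auc_tree}. For sufficiency, apply Theorem~\ref{th:decomposition} to an isometric embedding of $X$ into $C[0,1]$. For the last statement apply it to the identity of $X$; summation is then a left inverse of $x\mapsto(S_kx)_k$.
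\end{proof}


\section{Decompositions of operators on \texorpdfstring{$L$}{L}-embedded spaces}
\label{s:decomposition}

Our task in this section is to prove Theorem~\ref{th:decomposition}. We first encode the tree estimates in a sublinear function. We then use that function, together with the $L$-projection, to correct finite-rank operators so that they leave room for one more term of the series.

Throughout, $X$ is separable and satisfies \eqref{eq:tree} with some $c\leq1$. We fix finite-dimensional subspaces $\set{0}=E_0\subset E_1\subset\ldots$ with dense union, and put
$$
d_n(x)=\dist(x,E_n),\qquad a=c/3,\qquad\kappa=a^2/2.
$$

\subsection{Convexification of the tree estimates}

\begin{lemma}
\label{lm:value}
There is a function $f\colon X\to\RR$ with $a\norm{x}\leq f(x)\leq\norm{x}$ and the following property: for all $x\in X$ and $\eta>0$ there is $Y\in\cof(X)$ such that
\begin{equation}
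\label{eq:value}
f(x+v)\geq f(x)+a\norm{v}-\eta-2\dist(v,Y)\qquad\text{for all }v\in X.
\end{equation}
\end{lemma}

\begin{proof}
Define
$$
f(x)=\sup\,\inf\Big(\Big\lVert x+\sum_{i=1}^nx_i\Big\rVert-a\sum_{i=1}^n\norm{x_i}\Big),
$$
where the supremum is over all strategies and the infimum is over all $n\geq0$ and all sequences that follow the strategy. Taking $n=0$ gives $f(x)\leq\norm{x}$. For the lower bound, take a strategy as in \eqref{eq:tree} and intersect its subspaces with the kernel of a functional that norms $x$. If $s=\sum_ix_i$ for a sequence that follows the new strategy, then $\norm{x}\leq\norm{x+s}$ and so $\norm{s}\leq2\norm{x+s}$. Therefore $3\norm{x+s}\geq\norm{x}+c\sum_i\norm{x_i}$, and $f(x)\geq a\norm{x}$. It is clear that $f$ is $1$-Lipschitz.

Now take a strategy whose infimum at $x$ is at least $f(x)-\eta$, and let $Y$ be its first subspace. For $y\in Y$, the continuation of this strategy after the move $y$ shows that $f(x+y)\geq f(x)+a\norm{y}-\eta$. The Lipschitz condition then gives \eqref{eq:value}.
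\end{proof}

The function $f$ need not be convex. The next lemma replaces it with a sublinear function, and replaces subspaces of finite codimension with single functionals.

\begin{lemma}
\label{lm:slice}
There is a sublinear function $g$ on $X$ with $a\norm{x}\leq g(x)\leq\norm{x}$ and the following property: for all $x\in X$ and $\eta>0$ there are $n\in\NN$ and $x^*\in B_{X^*}$ such that
$$
x^*(x)\geq g(x)-\eta\quad\text{and}\quad x^*(z)+\kappa\,d_n(z)\leq g(z)\ \text{ for all }z\in X.
$$
\end{lemma}

\begin{proof}
The infimum of a chain of nonnegative sublinear functions is sublinear. So by Zorn's lemma there is a minimal sublinear function $g$ with $f\leq g\leq\norm{\cdot}$. The function $g-\kappa d_n$ is positively homogeneous and at least $\frac a2\norm{\cdot}$. Let
$$
g_n(x)=\inf\Big\{\sum_i(g-\kappa d_n)(z_i):x=\sum_iz_i\Big\},
$$
where the sums are finite. The functions $g_n$ are sublinear and increase to a sublinear function $g_\infty\leq g$. It suffices to prove that $g_\infty\geq f$. Indeed, minimality then gives $g_\infty=g$, and for large $n$ we can take any linear $x^*\leq g_n$ with $x^*(x)=g_n(x)$.

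Fix $x\in X$ and $\eta>0$, and take $Y$ as in \eqref{eq:value}. Let $q\colon X\to X/Y$ be the quotient map and $m=\dim X/Y+1$. For each $n$, write $x=\sum_iz_i$ with $\sum_i(g-\kappa d_n)(z_i)\leq g_\infty(x)+\eta$. Apply Carath\'eodory's theorem for cones to the vectors $(qz_i,(g-\kappa d_n)(z_i))$ of $X/Y\oplus\RR$. It provides $z_1^n,\ldots,z_m^n\in X$, nonnegative multiples of some of the $z_i$, such that
$$
\sum_{b=1}^mqz_b^n=qx\quad\text{and}\quad\sum_{b=1}^m(g-\kappa d_n)(z_b^n)\leq g_\infty(x)+\eta.
$$
The second relation shows that these vectors are bounded independently of $n$. Choose an infinite set $I\subset\NN$ along which $qz_b^n$, $g(z_b^n)$ and $d_n(z_b^n)$ converge for each $b$. Put $\delta_b=\lim_{n\in I}d_n(z_b^n)$ and $\delta=\sum_b\delta_b$.

Call $v\in X$ a \emph{mixed sum} if $v=\sum_bz_b^{n_b}$ with $n_1,\ldots,n_m\in I$. After removing finitely many elements from $I$, every mixed sum satisfies $\dist(v-x,Y)\leq\eta$ and $g(v)\leq g_\infty(x)+\kappa\delta+2\eta$. Since $f(v)\leq g(v)$, inequality \eqref{eq:value} yields
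\begin{equation}
\label{eq:mixed}
f(x)+a\norm{v-x}\leq g_\infty(x)+\kappa\delta+5\eta.
\end{equation}

We now construct two mixed sums that are far apart. Let $\tau=\eta/(4m)$ and $s_0=0$. Given $s_{b-1}$, take $Y'$ as in \eqref{eq:value} for $s_{b-1}$ and $\tau$. Along an infinite subset of $I$, the vectors $z_b^n$ converge in $X/Y'$. Pick a large $n$ in this subset, and then a much larger $n'$. The difference $w=z_b^n-z_b^{n'}$ then satisfies $\dist(w,Y')\leq\tau$ and
$$
\norm{w}\geq d_{n'}(z_b^{n'})-d_{n'}(z_b^n)\geq\delta_b-\tau.
$$
So $s_b=s_{b-1}+w$ satisfies $f(s_b)\geq f(s_{b-1})+a\delta_b-4\tau$. The final vector $s_m$ is a difference of two mixed sums, and $\norm{s_m}\geq f(s_m)\geq a\delta-\eta$. One of the two is therefore at distance at least $(a\delta-\eta)/2$ from $x$. As $\kappa=a^2/2$, inequality \eqref{eq:mixed} gives $f(x)\leq g_\infty(x)+6\eta$, and $\eta$ was arbitrary.
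\end{proof}

\subsection{Correction of finite-rank operators}

From now on $X$ is also $L$-embedded, with projection $P$. Given $M>0$, we define
\begin{equation}
\label{eq:N}
N(x)=A\,g(x)+(A+1)\norm{x},\qquad\text{where }A=(M+2)/\kappa.
\end{equation}
Note that $\norm{x}\leq N(x)\leq(2A+1)\norm{x}$.

\begin{lemma}
\label{lm:correction}
Let $F$ be a finite-dimensional normed space, and let $\psi$ be a seminorm on $F\oplus X$ with $\psi(v,0)=\norm{v}$ and $\psi(0,x)\leq\norm{x}$. Let $\lambda\geq1$, and let $T\colon X\to F$ be an operator such that $\psi(Tx,x)\leq\lambda N(x)$ for all $x\in X$. Then for all $k\geq0$ and $\eps>0$ there are $n\in\NN$ and an operator $T'\colon X\to F$ that agrees with $T$ on $E_k$ and satisfies
$$
\psi(T'x,x)+Md_n(x)\leq\lambda N(x)+\eps\norm{x}\qquad\text{for all }x\in X.
$$
\end{lemma}

\begin{proof}
Let $\Gamma\subset B_{F^*}\times B_{X^*}$ be the set of pairs $(\varphi,x^*)$ such that $\varphi(v)+x^*(x)\leq\psi(v,x)$ on $F\oplus X$. By the Hahn--Banach theorem, $\psi$ is the supremum of these functionals, and every $\varphi\in B_{F^*}$ occurs in some pair. Let $\mathcal T$ be the affine space of operators $X\to F$ that agree with $T$ on $E_k$.

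Suppose that the conclusion fails. Then for each $n$ the system of affine inequalities
$$
\varphi(T'x)+x^*(x)+Md_n(x)-\lambda N(x)\leq\eps,\qquad\norm{x}=1,\ (\varphi,x^*)\in\Gamma,
$$
has no solution $T'\in\mathcal T$. Some finite subsystem already has none. Indeed, for each $x$ finitely many of the inequalities bound $T'x$, so solutions of the finite subsystems would have a pointwise cluster point. It would be linear and satisfy the whole system, and hence be bounded.

By Farkas' lemma, some convex combination of finitely many left-hand sides is constant on $\mathcal T$ and greater than $\eps$. Absorbing the coefficients into the vectors, we obtain finitely many $x_i\in X$ and $(\varphi_i,x_i^*)\in\Gamma$, all depending on $n$, with $\sum_i\norm{x_i}=1$. Define $t_n\colon F\to X$ by $t_nv=\sum_i\varphi_i(v)x_i$, so that $\norm{t_n}\leq1$. Constancy on $\mathcal T$ means that $\sum_i\varphi_i(Ux_i)=0$ for every operator $U\colon X\to F$ that vanishes on $E_k$. Taking $U$ of rank one, we see that $t_n(F)\subset E_k$. Evaluating the combination at $T'=T$ gives
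\begin{equation}
\label{eq:certificate}
\tr(Tt_n)+\sum_ix_i^*(x_i)+M\sum_id_n(x_i)>\lambda\sum_iN(x_i)+\eps.
\end{equation}

We will pass to the limit in \eqref{eq:certificate}. All limits below are taken in $n$ along a fixed free ultrafilter. Let $t=\lim t_n\colon F\to E_k$ and
$$
\delta=\inf_m\,\lim\sum_id_m(x_i).
$$
Then $\lim\sum_id_n(x_i)\leq\delta$. Fix $\eta>0$ and choose $m$ with $\lim\sum_id_m(x_i)\leq\delta+\eta$. Partition $\Gamma$ into finitely many sets $\Gamma_\alpha$, with points $(\varphi_\alpha,x_\alpha^*)\in\Gamma_\alpha$, so that
$$
\norm{\varphi-\varphi_\alpha}\leq\eta\quad\text{and}\quad\norm{(x^*-x_\alpha^*)|_{E_m}}\leq\eta\qquad\text{for }(\varphi,x^*)\in\Gamma_\alpha.
$$
This partition does not depend on $n$. Let $z_\alpha^n$ be the sum of those $x_i$ for which $(\varphi_i,x_i^*)\in\Gamma_\alpha$, and let $\xi_\alpha\in X^{**}$ be the weak$^*$ limit of $z_\alpha^n$. Put
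$$
h_\alpha=P\xi_\alpha\quad\text{and}\quad\sigma=\sum_\alpha\norm{\xi_\alpha-h_\alpha}.
$$

Let us first bound the left-hand side of \eqref{eq:certificate}. For $v\in F$ we have $\norm{t_nv-\sum_\alpha\varphi_\alpha(v)z_\alpha^n}\leq\eta\norm{v}$. Take the weak$^*$ limit and apply $P$, which has norm at most $1$ and fixes $tv$. We get $\norm{tv-\sum_\alpha\varphi_\alpha(v)h_\alpha}\leq\eta\norm{v}$, whence
$$
\lim\tr(Tt_n)\leq\sum_\alpha\varphi_\alpha(Th_\alpha)+\eta\norm{T}\dim F.
$$
Next, a nearest point to $x$ in $E_m$ has norm at most $2\norm{x}$. So $\abs{(x^*-x_\alpha^*)(x)}\leq2\eta\norm{x}+2d_m(x)$ for $(\varphi,x^*)\in\Gamma_\alpha$ and $x\in X$, and
$$
\lim\sum_ix_i^*(x_i)\leq\sum_\alpha\xi_\alpha(x_\alpha^*)+2\delta+4\eta\leq\sum_\alpha x_\alpha^*(h_\alpha)+\sigma+2\delta+4\eta.
$$
Since $\varphi_\alpha(Th_\alpha)+x_\alpha^*(h_\alpha)\leq\psi(Th_\alpha,h_\alpha)\leq\lambda N(h_\alpha)$, the limit of the left-hand side is at most
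\begin{equation}
\label{eq:upper}
\lambda\sum_\alpha N(h_\alpha)+\sigma+(M+2)\delta+\eta\,(4+\norm{T}\dim F).
\end{equation}

On the right-hand side, the two parts of $N$ compensate for $\sigma$ and $\delta$ respectively. Because $X$ is $L$-embedded,
$$
\lim\sum_i\norm{x_i}\geq\sum_\alpha\norm{\xi_\alpha}=\sum_\alpha\norm{h_\alpha}+\sigma.
$$
By Lemma~\ref{lm:slice}, there are $y_\alpha^*\in B_{X^*}$ and a common index $l$ such that $y_\alpha^*+\kappa d_l\leq g$ for all $\alpha$ and $\sum_\alpha y_\alpha^*(h_\alpha)\geq\sum_\alpha g(h_\alpha)-\eta$. Hence
$$
\lim\sum_ig(x_i)\geq\sum_\alpha\xi_\alpha(y_\alpha^*)+\kappa\lim\sum_id_l(x_i)\geq\sum_\alpha g(h_\alpha)-\eta-\sigma+\kappa\delta.
$$
In view of \eqref{eq:N}, these two estimates give
\begin{equation}
\label{eq:lower}
\lim\sum_iN(x_i)\geq\sum_\alpha N(h_\alpha)+\sigma+(M+2)\delta-A\eta.
\end{equation}
As $\lambda\geq1$, it follows from \eqref{eq:certificate}, \eqref{eq:upper} and \eqref{eq:lower} that $\eps\leq\eta\,(4+\norm{T}\dim F+\lambda A)$. This is false for small $\eta$.
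\end{proof}

\subsection{Proof of Theorem \ref{th:decomposition}}

We shall construct the partial sums of the series. Each step changes all the operators found before, and keeps only the spaces in which they take values. A compactness argument at the end makes up for this.

\begin{proof}[Proof of Theorem \ref{th:decomposition}]
Assume that $\norm{u}\leq1$. Since $V$ has the bounded approximation property, there is $\beta$ such that each finite-dimensional subspace of $V$ is fixed pointwise by a finite-rank operator on $V$ of norm at most $\beta$. Let $N$ be given by \eqref{eq:N} with $M=2(1+\beta)$.

\begin{claim}
\label{cl:ranges}
There are finite-dimensional subspaces $F_1,F_2,\ldots$ of $V$ with the following property. For every $k\geq0$ there are operators $T_0=0$ and $T_j\colon X\to F_j$, $1\leq j\leq k$, such that $T_j=u$ on $E_j$ and
\begin{equation}
\label{eq:induction}
\sum_{j=1}^k\norm{T_jx-T_{j-1}x}+\norm{ux-T_kx}\leq(2-2^{-k})N(x)\qquad\text{for all }x\in X.
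\end{equation}
\end{claim}

Granting the claim, denote the operators for a given $k$ by $T_j^{(k)}$. For fixed $j$ they are uniformly bounded and take values in $F_j$, so they have a pointwise limit $T_j$ along a fixed free ultrafilter in $k$. We have $T_j=u$ on $E_j$ and $\sum_{j=1}^\infty\norm{T_jx-T_{j-1}x}\leq2N(x)$. In particular the $T_j$ are uniformly bounded, so they converge to $u$ pointwise. The operators $S_j=T_j-T_{j-1}$ are as required.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:ranges}]
For $k=0$, \eqref{eq:induction} reads $\norm{ux}\leq N(x)$. Suppose that $F_1,\ldots,F_k$ and $T_1,\ldots,T_k$ have been found. Let $F=F_1\oplus\ldots\oplus F_k$ and, with the convention $v_0=0$, define
$$
\psi(v,x)=\sum_{j=1}^k\norm{v_j-v_{j-1}}+\norm{ux-v_k},\qquad v\in F,\ x\in X.
$$
Give $F$ the norm $\psi(\cdot,0)$, and apply Lemma~\ref{lm:correction} to $T=(T_1,\ldots,T_k)$ with $\lambda=2-2^{-k}$ and $\eps=2^{-k-1}$. We obtain $T'=(T_1',\ldots,T_k')$, with $T_j'=u$ on $E_j$, and an index $n$ such that
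$$
\psi(T'x,x)+Md_n(x)\leq(2-2^{-k-1})N(x).
$$
We may increase $n$ so that $n>k$. Let $Q$ be a finite-rank operator on $V$ that fixes $u(E_n)$ pointwise and has $\norm{Q}\leq\beta$. Set $F_{k+1}=Q(V)$, $T_0'=0$ and $T_{k+1}'=Qu$. Then $T'_{k+1}=u$ on $E_n$, so $\norm{ux-T_{k+1}'x}\leq(1+\beta)d_n(x)$ and
$$
\norm{T_{k+1}'x-T_k'x}+\norm{ux-T_{k+1}'x}\leq\norm{ux-T_k'x}+Md_n(x).
$$
Thus $T_1',\ldots,T_{k+1}'$ satisfy \eqref{eq:induction} for $k+1$.
\end{proof}


\section{The general case and separable duals}

We finally turn to Theorem~\ref{th:example}. We start from a space of Bourgain--Rosenthal type, and show that its quotient by the sums of functions of one variable again embeds into $L_1$. This lets us glue together infinitely many finite-dimensional pieces of the space along those sums, without leaving the class of subspaces of $L_1$.

\subsection{The building blocks}

The first lemma is essentially known. It goes back to Roberts' needle points \cite{Rob}, and versions of it underlie the constructions in \cite{BR,GKL,KadW}. We include a short proof of the form that we need.

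\begin{lemma}
\label{lm:needles}
For every $\eta\in(0,1)$ there are $\theta_1,\ldots,\theta_m\in L_1$ such that
$$
\EE\theta_i=1,\qquad\norm{\theta_i}\leq1+\eta,\qquad\norm{\theta_i-1}\geq1,\qquad\frac1m\sum_{i=1}^m\theta_i=1,
$$
and such that for each $h$ in the unit ball of their span there is a constant $b\in[-3,3]$ with $\rho(h-b)\leq\eta$.
\end{lemma}

\begin{proof}
For $1<p<2$, let $\zeta$ be the totally skewed $p$-stable variable of mean zero with $\EE e^{-s\zeta}=e^{s^p}$ for $s\geq0$ \cite[Proposition 1.2.12]{ST}. Put $\theta=1+\zeta$. Then
$$
\EE(e^{-\theta}-1)^2=e^{2^p-2}-1\quad\text{and}\quad\EE\theta^-\leq s^{-1}\EE e^{-s\theta}=s^{-1}e^{s^p-s}
$$
for all $s>0$. So as $p\to1$ we have $\rho(\theta)\to0$ and $\norm{\theta}=1+2\EE\theta^-\to1$, and then $\norm{\zeta}\to2$ by Fact~\ref{fact:disjoint}. Fix $p$ with $\rho(\theta)\leq\eta/4$, $\norm{\theta}<1+\eta$ and $\norm{\zeta}>1$. Let $\zeta_1,\ldots,\zeta_m$ be independent copies of $\zeta$, let $\overline\zeta$ be their average, and put $\theta_i=1+\zeta_i-\overline\zeta$. Since $\norm{\overline\zeta}\to0$ as $m\to\infty$, the four displayed conditions hold for large $m$.

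Any $h$ in the unit ball of the span has the form $\EE h+\sum_ia_i\zeta_i$. By stability it is distributed as $\EE h+\alpha\zeta_1-\beta\zeta_2$, where $\alpha$ and $\beta$ are the $\ell_p$-norms of $(a_i^+)$ and $(a_i^-)$. Jensen's inequality gives $\max\set{\alpha,\beta}\norm{\zeta}\leq\norm{h-\EE h}\leq2$, so $\alpha,\beta\leq2$. Let $b=\EE h-\alpha+\beta$. Then $h-b$ is distributed as $\alpha(1+\zeta_1)-\beta(1+\zeta_2)$, and $\rho(h-b)\leq4\rho(\theta)\leq\eta$.
\end{proof}

We work on $\Omega=[0,1]^\NN$ with the product measure. Given numbers $0<\eta_n\leq2^{-n}$, let $\theta_{n,1},\ldots,\theta_{n,m_n}$ be the functions provided by Lemma~\ref{lm:needles} for $\eta_n$, regarded as functions of the $n$-th coordinate. Let $H_n$ be their span, which contains the constants. Define increasing sequences of finite-dimensional spaces by
$$
Z_n=\operatorname{span}\set{h_1h_2\cdots h_n:h_i\in H_i}\quad\text{and}\quad W_n=H_1+\ldots+H_n\subset Z_n.
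$$

Let $\omega,\omega'\in\Omega$ and $\sigma\in\set{0,1}^\NN$ be independent and uniformly distributed. Let $\omega^\sigma\in\Omega$ have $n$-th coordinate $\omega_n$ if $\sigma_n=0$, and $\omega_n'$ if $\sigma_n=1$. For $z\in L_1(\Omega)$ we define
\begin{align*}
\Delta z&=z(\omega)-z(\omega'),\\
Dz&=z(\omega)+z(\omega')-z(\omega^\sigma)-z(\omega^{1-\sigma}).
\end{align*}
These are integrable functions on $\Omega^2$ and on $\widetilde\Omega=\Omega^2\times\set{0,1}^\NN$, respectively. We have
$$
\norm{z-\EE z}\leq\norm{\Delta z}\leq2\norm{z},\qquad\norm{Dz}\leq4\norm{z},\qquad\rho(Dz)\leq4\rho(z),
$$
and $D$ vanishes on every $W_n$. Four-point expressions of this kind are used in computer science to test whether a function is a direct sum; see \cite{DG,WYZ}. We need an estimate in the norm of $L_1$.

\begin{lemma}
\label{lm:test}
The numbers $\eta_n$ can be chosen so that $\dist(z,W_n)\leq4\norm{Dz}$ for all $n\in\NN$ and $z\in Z_n$.
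\end{lemma}

\begin{proof}
We arrange by induction that $\norm{Dz}\geq\gamma_n\dist(z,W_n)$ on $Z_n$, where $\gamma_n=\frac14+2^{-n-1}$. For $n=1$ this holds because $Z_1=W_1$. Let $n>1$, suppose that $H_1,\ldots,H_{n-1}$ are fixed, and put $\eps=2^{-n-2}$. Let $f_1,\ldots,f_r$ be an Auerbach basis of $Z_{n-1}$. The requirements on $\eta=\eta_n$ below will depend only on $Z_{n-1}$ and $\eps$.

Since $D$ vanishes on $W_n$, it suffices to consider $z\in Z_n$ with $\norm{z}=\dist(z,W_n)=1$. Write $z=\sum_kf_kh_k$ with $h_k\in H_n$. By the choice of the basis and Fubini's theorem, $\norm{h_k}\leq1$. Take $b_k\in[-3,3]$ with $\rho(h_k-b_k)\leq\eta$, and decompose $z=z'+s$, where
$$
z'=\sum_kb_kf_k\in Z_{n-1}\quad\text{and}\quad s=\sum_kf_k(h_k-b_k).
$$
Then $\norm{z'}\leq3r$ and $\norm{s}\leq4r$. By independence, $\rho(s)\leq\eta\sum_k\EE\max\set{1,\abs{f_k}}\leq2r\eta$. Applying Fact~\ref{fact:disjoint} to the compact set $D(3rB_{Z_{n-1}})$, we get
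\begin{equation}
\label{eq:test1}
\norm{Dz}\geq\norm{Dz'}+\norm{Ds}-\eps
\end{equation}
provided that $\eta$ is small enough.

The function $Ds$ is unchanged when $\sigma$ is replaced with $1-\sigma$, so we may compute its norm conditionally on $\sigma_n=0$. We do so, and write $Ds=U+U'$ with
$$
U=s(\omega)-s(\omega^\sigma),\qquad U'=s(\omega')-s(\omega^{1-\sigma}).
$$
Now $U$ does not depend on $\omega_n'$, while both points in $U'$ have $n$-th coordinate $\omega_n'$. Let $B$ be the event that $\abs{h_k(\omega_n')-b_k}\leq\sqrt\eta$ for all $k$. It is independent of $U$, it has probability at least $1-r\sqrt\eta$, and $\norm{U'\mathbf 1_B}\leq2r\sqrt\eta$. As $\norm{U}\leq8r$,
\begin{equation}
\label{eq:test2}
\norm{Ds}\geq\norm{U\mathbf 1_B}-\norm{U'\mathbf 1_B}\geq\norm{U}-10r^2\sqrt\eta\geq\norm{U}-\eps
\end{equation}
for small $\eta$.

Let $\widetilde\omega=(\omega_1',\ldots,\omega_{n-1}',\omega_n,\omega_{n+1},\ldots)$. Exchanging $\omega_i$ with $\omega_i'$ and $\sigma_i$ with $1-\sigma_i$ for all $i<n$ preserves the measure, fixes $\omega^\sigma$, and turns $\omega$ into $\widetilde\omega$. Hence $\norm{s(\widetilde\omega)-s(\omega^\sigma)}=\norm{U}$, and
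\begin{equation}
\label{eq:test3}
2\norm{U}\geq\norm{s(\omega)-s(\widetilde\omega)}\geq\Big\lVert s-\sum_k(\EE f_k)(h_k-b_k)\Big\rVert\geq\dist(s,H_n).
\end{equation}
Combining \eqref{eq:test1}--\eqref{eq:test3} with the induction hypothesis and $\gamma_{n-1}\leq\frac12$, we conclude that
$$
\norm{Dz}\geq\gamma_{n-1}\big(\dist(z',W_{n-1})+\dist(s,H_n)\big)-2\eps\geq\gamma_{n-1}-2\eps=\gamma_n,
$$
as we wanted.
\end{proof}

\subsection{Proof of Theorem \ref{th:example}}

Fix $(\eta_n)$ as in Lemma~\ref{lm:test}. Let $W=\bigcup_nW_n$, and let $Z$ be the closure of the set of elements of $\bigcup_nZ_n$ with mean zero. Let $\EE_m$ be the conditional expectation with respect to the first $m$ coordinates. It maps $Z$ into $Z_m$ and $W$ into $W_m$.

If $w\in W$ and $\EE_mw=0$, then $w$ is a finite sum $\sum_{n>m}w_n$ with $w_n\in H_n$ of mean zero. Each $w_n$ is a conditional expectation of $w$, so $\norm{w_n}\leq\norm{w}$. Since $\Delta$ vanishes on constants, Lemma~\ref{lm:needles} gives
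\begin{equation}
\label{eq:tail}
\rho(\Delta w)\leq2\max\set{1,\norm{w}}\sum_{n>m}\eta_n\leq2^{1-m}\max\set{1,\norm{w}}.
\end{equation}

With this at hand we can prove the remaining theorem.

\begin{TC}
For every $\eps\in(0,1)$ there is a subspace $X$ of $L_1$ such that $\auc_X(t)\geq(1-\eps)t$ for all $t>0$ and $X$ does not embed isomorphically into any separable dual space.
\end{TC}

\begin{proof}
Let $\Lambda=40/\eps$. The space $L_1(\Omega^2)\oplus_1\ell_1(L_1(\widetilde\Omega))$ is a separable $L_1$-space. For $z\in Z_n$ consider its element
$$
J_nz=\big(\Delta z,(0,\ldots,0,\Lambda Dz,0,\ldots)\big),
$$
with $\Lambda Dz$ in the $n$-th place. Let $X$ be the closed linear span of $\bigcup_nJ_n(Z_n)$. The operators $J_n$ vanish on constants and $\Delta$ is an isomorphism on $Z$, so every element of $X$ has the form
\begin{equation}
\label{eq:form}
(\Delta h,(\Lambda v_n)_n),\qquad\text{where }h\in Z,\quad v_n\in D(Z_n),\quad\sum_nv_n=Dh.
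\end{equation}
Here $h$ and $v_n$ depend linearly and continuously on the element.

We first estimate the modulus. Let $x=(\Delta h^0,(\Lambda v_n^0)_n)$ be a unit vector in $X$, and let $t,\tau>0$. By \eqref{eq:tail} and Fact~\ref{fact:disjoint}, we can choose $m$ so large that $\Lambda\sum_{n>m}\norm{v_n^0}\leq\tau$ and
\begin{equation}
\label{eq:far}
\norm{\Delta h^0+\Delta w}\geq\norm{\Delta h^0}+\norm{\Delta w}-\tau
\end{equation}
for all $w\in W$ with $\EE_mw=0$ and $\norm{w}\leq2t$. Let $Y\in\cof(X)$ consist of the elements \eqref{eq:form} of $X$ for which $\EE_mh=0$ and $v_1=\ldots=v_m=0$.

Take $y=(\Delta h,(\Lambda v_n)_n)\in Y$ with $\norm{y}=t$. Then $\norm{h}\leq t$ and $\norm{Dh}\leq t/\Lambda$. Lemma~\ref{lm:test} and continuity give $\dist(h,W)\leq4t/\Lambda$, so there is $w_0\in W$ with $\norm{h-w_0}\leq5t/\Lambda$. The function $w=w_0-\EE_mw_0$ satisfies $\norm{h-w}\leq10t/\Lambda$. Hence $\norm{w}\leq2t$ and $\norm{\Delta h-\Delta w}\leq\eps t/2$, and \eqref{eq:far} yields
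$$
\norm{\Delta h^0+\Delta h}\geq\norm{\Delta h^0}+\norm{\Delta h}-\eps t-\tau.
$$
In the other coordinates,
$$
\Lambda\sum_n\norm{v_n^0+v_n}\geq\Lambda\sum_n\norm{v_n^0}+\Lambda\sum_n\norm{v_n}-2\tau.
$$
Thus $\norm{x+y}\geq1+(1-\eps)t-3\tau$, which proves that $\auc_X(t)\geq(1-\eps)t$.

Now suppose that $T$ is an operator from $X$ into a separable dual space $G$ with $\norm{Tx}\geq\norm{x}$ for all $x$. Let $Q$ be a projection from $G^{**}$ onto $G$, and let $\mathcal U$ be a free ultrafilter on $\NN$. Since $\norm{J_n}\leq2+4\Lambda$, the formula
$$
Sz=Q\big(w^*\text{-}\lim_{n,\mathcal U}TJ_nz\big)
$$
defines a bounded linear map $S\colon\bigcup_nZ_n\to G$. For $w\in W$ we have $J_nw=(\Delta w,0)$ for all large $n$, so
\begin{equation}
\label{eq:below}
\norm{Sw}\geq\norm{\Delta w}\geq\norm{w-\EE w}.
\end{equation}

Let $i_1,i_2,\ldots$ be independent random indices, with $i_n$ uniform in $\set{1,\ldots,m_n}$. The products $\Pi_n=\theta_{1,i_1}\cdots\theta_{n,i_n}\in Z_n$ form a martingale, since the functions $\theta_{n,i}$ average to $1$, and $\norm{\Pi_n}\leq\prod_k(1+\eta_k)<\infty$. Separable dual spaces have the Radon--Nikod\'ym property, so uniformly bounded martingales in $G$ converge in mean \cite[Chapters III and V]{DU}. Consequently the expected value of $\norm{S\Pi_n-S\Pi_{n-1}}$ tends to $0$. But averaging over $i_1,\ldots,i_{n-1}$ and using \eqref{eq:below} shows that this expected value is at least
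$$
\frac1{m_n}\sum_{i=1}^{m_n}\norm{S(\theta_{n,i}-1)}\geq1.
$$
So no such $T$ exists.
\end{proof}

\begin{remark}
\label{rm:three_space}
The space $X$ has a subspace $X_0$ such that $X_0$ and $X/X_0$ both embed into $\ell_1$. Indeed, by Lemma~\ref{lm:test} the map that sends \eqref{eq:form} to $(v_n)_n$ takes $X$ onto the $\ell_1$-sum of the finite-dimensional spaces $D(Z_n)\subset L_1(\widetilde\Omega)$. Its kernel $X_0$ is isometric to the closure of $\Delta(W)$, which satisfies condition (iii) of Theorem~\ref{th:almost} by \eqref{eq:tail}. It follows that $X$ has the Schur and Radon--Nikod\'ym properties, as both are three-space properties \cite{CG}.
\end{remark}

Theorem~\ref{th:example} rules out tree estimates as a criterion for arbitrary subspaces of $L_1$, and we do not have a substitute. In particular, we do not know whether every subspace of $L_1$ that embeds into an $\ell_1$-sum of finite-dimensional spaces must embed into $\ell_1$. By Theorem~\ref{th:isomorphic}, this is so for nicely placed subspaces.

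\begin{thebibliography}{99}

\bibitem{Bau} F. P. Baudier, \emph{The Kadets--Werner modification of Bourgain--Rosenthal space is asymptotically midpoint uniformly convex}, preprint (2026), arXiv:2609.21283.

\bibitem{BR} J. Bourgain and H. P. Rosenthal, \emph{Martingales valued in certain subspaces of $L^1$}, Israel J. Math. \textbf{37} (1980), 54--75.

\bibitem{CG} J. M. F. Castillo and M. Gonz\'alez, \emph{Three-space problems in Banach space theory}, Lecture Notes in Math. 1667, Springer, 1997.

\bibitem{Dean} D. W. Dean, \emph{The equation $L(E,X^{**})=L(E,X)^{**}$ and the principle of local reflexivity}, Proc. Amer. Math. Soc. \textbf{40} (1973), 146--148.

\bibitem{DU} J. Diestel and J. J. Uhl, Jr., \emph{Vector measures}, Math. Surveys 15, Amer. Math. Soc., 1977.

\bibitem{DG} I. Dinur and K. Golubev, \emph{Direct sum testing: the general case}, Proceedings of APPROX/RANDOM 2019.

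\bibitem{GKL} G. Godefroy, N. J. Kalton and D. Li, \emph{On subspaces of $L^1$ which embed into $\ell_1$}, J. Reine Angew. Math. \textbf{471} (1996), 43--75.

\bibitem{HWW} P. Harmand, D. Werner and W. Werner, \emph{$M$-ideals in Banach spaces and Banach algebras}, Lecture Notes in Math. 1547, Springer, 1993.

\bibitem{J} W. B. Johnson, \emph{On quotients of $L_p$ which are quotients of $\ell_p$}, Compositio Math. \textbf{34} (1977), 69--89.

\bibitem{JL} W. B. Johnson and J. Lindenstrauss, \emph{Examples of $\mathcal L_1$ spaces}, Ark. Mat. \textbf{18} (1980), 101--106.

\bibitem{JLPS} W. B. Johnson, J. Lindenstrauss, D. Preiss and G. Schechtman, \emph{Almost Fr\'echet differentiability of Lipschitz mappings between infinite-dimensional Banach spaces}, Proc. London Math. Soc. \textbf{84} (2002), 711--746.

\bibitem{JO} W. B. Johnson and E. Odell, \emph{Subspaces of $L_p$ which embed into $\ell_p$}, Compositio Math. \textbf{28} (1974), 37--49.

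\bibitem{KadW} V. Kadets and D. Werner, \emph{A Banach space with the Schur and the Daugavet property}, Proc. Amer. Math. Soc. \textbf{132} (2004), 1765--1773.

\bibitem{KalW} N. J. Kalton and D. Werner, \emph{Property $(M)$, $M$-ideals, and almost isometric structure of Banach spaces}, J. Reine Angew. Math. \textbf{461} (1995), 137--178.

\bibitem{OS} E. Odell and Th. Schlumprecht, \emph{Trees and branches in Banach spaces}, Trans. Amer. Math. Soc. \textbf{354} (2002), 4085--4108.

\bibitem{OAI} OpenAI, \emph{Exact asymptotic moduli in a Daugavet subspace of $L_1$}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{Rob} J. W. Roberts, \emph{A compact convex set with no extreme points}, Studia Math. \textbf{60} (1977), 255--266.

\bibitem{ST} G. Samorodnitsky and M. S. Taqqu, \emph{Stable non-Gaussian random processes}, Chapman \& Hall, 1994.

\bibitem{WYZ} A. Westover, E. Yu and K. Z. Zheng, \emph{New direct sum tests}, Proceedings of ITCS 2025.

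\end{thebibliography}

\end{document}
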